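\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}

\keywords{Lipschitz-volume rigidity, metric manifolds, coarea inequality}
\subjclass[2020]{Primary 53C23; Secondary 53C24, 28A75}

\title[Lipschitz-volume rigidity for metric manifolds]{A short proof of Lipschitz-volume rigidity for metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $1$-Lipschitz map of non-zero degree from a closed metric manifold to a closed Riemannian manifold of the same dimension and volume is an isometry. Marti obtained this when porous subsets of the domain are negligible. Our proof does not need that hypothesis, and it uses neither currents nor rectifiability theory.
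\end{abstract}

\maketitle

\section{Introduction}

A $1$-Lipschitz map cannot increase volume. Lipschitz-volume rigidity is the principle that a $1$-Lipschitz map which loses no volume does not shorten any distance either. The model case is the following classical theorem.

\begin{theorem}\label{thm:classical}
Among closed, oriented, connected Riemannian $n$-manifolds of equal volume, the only $1$-Lipschitz maps of non-zero degree are the isometries.
\end{theorem}

Proofs can be found in \cite[Appendix C]{BCG} and \cite[Section 9]{BI}. There are analogs for Alexandrov spaces \cite{Li}, for non-collapsed RCD spaces \cite{LPQ} and for integral current spaces \cite{BCS,DP,Zust}. This note concerns domains which are manifolds only in the topological sense. We give a short proof that Theorem \ref{thm:classical} requires no regularity of the metric on the domain.

\begin{theorem}\label{thm:main}
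Let $n\geq 2$ and let $f\colon X\to M$ be a $1$-Lipschitz map of non-zero degree. Here $X$ is a metric space that is a closed, oriented, connected topological $n$-manifold, and $M$ is a closed, oriented, connected Riemannian $n$-manifold. If $\Ha^n(X)=\Ha^n(M)$, then $f$ is an isometric homeomorphism.
\end{theorem}

The closest earlier result is due to Marti \cite[Theorem 1.2]{Marti}. He proved Theorem \ref{thm:main} when $n\geq3$, the space $X$ is homeomorphic to a smooth manifold, and all porous subsets of $X$ are $\Ha^n$-null. He left open whether the last hypothesis is needed. Theorem \ref{thm:main} contains his result and shows that the hypothesis can be dropped. Before that, Basso, Marti and Wenger \cite[Theorem 1.4]{BMW} had treated linearly locally contractible domains. The case $n=2$ was settled in \cite{BMW} and by Meier and Ntalampekos \cite{MN} by means of the uniformization of metric surfaces; in that dimension it is enough that $f$ be surjective.

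The proof in \cite{Marti} deduces the rectifiability of $X$ from Bate's perturbation theorem \cite{Bate}, splits $X$ into pieces on which $f$ is bi-Lipschitz, builds an integral cycle from these pieces, and applies Z\"ust's rigidity theorem for integral currents \cite{Zust}. None of these steps is needed here. Our tools are the basic properties of the degree, invariance of domain, the coarea inequality, Rademacher's theorem and the Brunn--Minkowski inequality.

\medskip

The argument runs as follows. Because $f$ has non-zero degree, the preimage of a curve from $p$ to $q$ has $\Ha^1$-measure at least the distance between the fibers over $p$ and $q$. We average this estimate over the curves filling a thin tube around a shortest geodesic. The preimage of the tube has no more volume than the tube itself, and it follows that $f$ has a Lipschitz inverse. It remains to improve the Lipschitz constant to $1$. If a function $d(x,f^{-1}(\cdot))$ has slope greater than $1$ at $p$, then the image of any small set containing $f^{-1}(p)$ is thin in one direction. Thus $f$ loses volume there, and this can only happen on a null set.

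Several ingredients are borrowed. The plan of first showing that $f$ is bi-Lipschitz and then improving the constant is the usual one; see \cite{BCG,BI,Zust}. Lemma \ref{lem:volume} is well known and appears with essentially the same proof as \cite[Lemma 3.1]{Marti}. Averaging over parallel curves is the classical length-volume method, and for surfaces the coarea inequality is applied to preimages of curves in \cite{MN}. The improvement of the constant is also known, as a consequence of Kirchheim's area formula \cite{Kirchheim}; see \cite{Zust} and \cite[Theorem 1.1]{LPQ}. We prove it directly, adapting the standard proof of Busemann's isodiametric inequality in normed spaces \cite{Busemann}. The contribution of this note is that Lemmas \ref{lem:curve} and \ref{lem:inverse} produce a Lipschitz inverse before anything is known about the local geometry of $X$.

\section{Preliminaries}

All metrics are denoted by $d$. For non-empty subsets $A$ and $B$ of a metric space we put $d(A,B)=\inf\{d(a,b)\colon a\in A,\ b\in B\}$. The closed ball of radius $r$ around $x$ is $\overline B(x,r)$. An \emph{$L$-bi-Lipschitz} map is an $L$-Lipschitz injection whose inverse is $L$-Lipschitz on the image.

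\subsection{Degree}
Let $f\colon X\to M$ be a continuous map of closed, oriented, connected topological $n$-manifolds. For $U\subset X$ open and $p\in M\setminus f(\partial U)$, let $\deg(f,U,p)$ be the degree of $f|_U$ over $p$. We use three of its standard properties; see \cite[Chapter VIII, \S4]{Dold}.
\begin{enumerate}[label=(D\arabic*)]
\item The function $\deg(f,U,\cdot)$ is locally constant on $M\setminus f(\partial U)$.
\item If $f^{-1}(p)\subset U$, then $\deg(f,U,p)=\deg(f)$.
\item If $f^{-1}(p)\cap U=\emptyset$, then $\deg(f,U,p)=0$.
\end{enumerate}
Taking $U=X$ shows that maps of non-zero degree are surjective. We also recall that a continuous injection $M\to X$ is surjective: its image is compact, and it is open by invariance of domain.

\subsection{Hausdorff measure and Lipschitz maps}\label{sec:measure}
Let $\omega_n$ be the Lebesgue measure of the unit ball of $\R^n$, with $\omega_0=1$. The Hausdorff $n$-measure of a subset $A$ of a metric space is
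\[
\Ha^n(A)=\sup_{\delta>0}\ \inf\Big\{\sum_{i}\omega_n\Big(\frac{\diam E_i}{2}\Big)^n\colon A\subset\bigcup_{i} E_i,\ \diam E_i\leq\delta\Big\},
\]
where the covers are countable. This is a Borel regular outer measure, and an $L$-Lipschitz map increases it by a factor of at most $L^n$. On $\R^n$ it agrees with the Lebesgue outer measure $\leb^n$. As usual, $\Ha^0$ is the counting measure. The next statement is Eilenberg's coarea inequality, in which $\int^*$ is the upper integral.

\begin{theorem}[{\cite[2.10.25]{Federer}}]\label{thm:coarea}
Let $1\leq m\leq n$ and let $Y$ be $\R^m$ or a closed Riemannian $m$-manifold. Every $L$-Lipschitz map $\pi\colon Z\to Y$ on a metric space $Z$ satisfies
\[
\int_Y^*\Ha^{n-m}(\pi^{-1}(y))\,d\Ha^m(y)\leq\frac{\omega_{n-m}\,\omega_m}{\omega_n}\,L^m\,\Ha^n(Z).
\]
\end{theorem}

The Brunn--Minkowski inequality \cite[3.2.41]{Federer} says that $\leb^n(A+B)^{1/n}\geq\leb^n(A)^{1/n}+\leb^n(B)^{1/n}$ for non-empty compact sets $A,B\subset\R^n$. Let $F\subset\R^n$ be bounded and $D\subset\R^n$ compact. The choice $A=\overline F$ and $B=-\overline F$ gives
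\begin{equation}\label{eq:BM}
F-F\subset D\quad\Longrightarrow\quad\leb^n(F)\leq 2^{-n}\leb^n(D).
\end{equation}

Finally, a Lipschitz function $u$ on a closed, connected Riemannian manifold $M$ is differentiable almost everywhere, by Rademacher's theorem \cite[3.1.6]{Federer}. If $|\nabla u|\leq1$ almost everywhere, then $u$ is $1$-Lipschitz. Indeed, for any $\lambda>1$, mollifying in $\lambda$-bi-Lipschitz charts shows that $u$ is locally $\lambda^2$-Lipschitz, and this bound is global because $M$ is geodesic.

\section{Proof of the main theorem}

From now on $f\colon X\to M$ is as in Theorem \ref{thm:main}. In particular, the fibers of $f$ are non-empty and compact. The equality of the volumes enters only through the first lemma.

\begin{lemma}\label{lem:volume}
Every set $A\subset M$ satisfies $\Ha^n(f^{-1}(A))\leq\Ha^n(A)$. Moreover, the set $G$ of points with exactly one preimage is dense in $M$.
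\end{lemma}

\begin{proof}
By Borel regularity we may assume that $A$ is Borel. The $1$-Lipschitz map $f$ sends $f^{-1}(M\setminus A)$ onto $M\setminus A$, so
\[
\Ha^n(f^{-1}(A))=\Ha^n(X)-\Ha^n(f^{-1}(M\setminus A))\leq\Ha^n(M)-\Ha^n(M\setminus A)=\Ha^n(A).
\]
Theorem \ref{thm:coarea} with $m=n$ gives $\int_M^*\Ha^0(f^{-1}(p))\,d\Ha^n(p)\leq\Ha^n(X)=\Ha^n(M)$. The integrand is at least $1$ everywhere, so it equals $1$ almost everywhere.
\end{proof}

Next, we turn the assumption on the degree into a lower bound for length.

\begin{lemma}\label{lem:curve}
If $K\subset M$ is connected and $p,q\in K$, then
\[
d(f^{-1}(p),f^{-1}(q))\leq\Ha^1(f^{-1}(K)).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $\delta$, and let $\rho\colon X\to\R$ be the distance to $f^{-1}(p)$. Let $0<t<\delta$. The open set $U=\{\rho<t\}$ contains $f^{-1}(p)$, and its closure misses $f^{-1}(q)$. By (D2) and (D3),
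\[
\deg(f,U,p)=\deg(f)\neq0=\deg(f,U,q).
\]
Since $K$ is connected, (D1) forces $K$ to meet $f(\partial U)$. As $\rho=t$ on $\partial U$, we get $t\in\rho(f^{-1}(K))$. Thus $\rho(f^{-1}(K))$ contains the interval $(0,\delta)$, and the lemma follows because $\rho$ is $1$-Lipschitz.
\end{proof}

The main step is to average Lemma \ref{lem:curve} over a tube.

\begin{lemma}\label{lem:inverse}
The map $f$ is bijective and $f^{-1}$ is Lipschitz.
\end{lemma}

\begin{proof}
For $p\in G$ let $g(p)$ be the unique preimage of $p$. We claim that $g\colon G\to X$ is Lipschitz. Fix distinct points $p,q\in G$, put $\ell=d(p,q)$, and let $\gamma\colon[0,\ell]\to M$ be a unit speed shortest geodesic from $p$ to $q$. Choose a parallel orthonormal frame $e_1,\dots,e_{n-1}$ normal to $\gamma$ and consider the Fermi coordinates
\[
\Phi(t,z)=\exp_{\gamma(t)}\Big(\sum_i z_ie_i(t)\Big),\qquad (t,z)\in[0,\ell]\times\R^{n-1}.
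\]
When two distinct points $a,b$ converge to points of the axis $[0,\ell]\times\{0\}$, the ratio $d(\Phi(a),\Phi(b))/|a-b|$ tends to $1$. If the two limits differ, this holds because $\gamma$ is shortest. If they agree, it holds because $\Phi$ is smooth and its differential is isometric along the axis. By compactness, $\Phi$ is therefore $2$-bi-Lipschitz on $[0,\ell]\times\overline B(0,r)$ for all small $r>0$.

Restrict $\Phi$ to such a cylinder and call its image $T$. This tube is the disjoint union of the arcs $K_z=\Phi([0,\ell]\times\{z\})$ with $|z|\leq r$. Lemma \ref{lem:volume} gives
\[
\Ha^n(f^{-1}(T))\leq\Ha^n(T)\leq 2^n\ell\,\omega_{n-1}r^{n-1}.
\]
The $z$-component of $\Phi^{-1}\circ f$ is a $2$-Lipschitz map $f^{-1}(T)\to\R^{n-1}$ with fibers $f^{-1}(K_z)$. Theorem \ref{thm:coarea} with $m=n-1$ yields
\[
\int^*_{\overline B(0,r)}\Ha^1(f^{-1}(K_z))\,dz\leq C\ell\,\omega_{n-1}r^{n-1},\qquad\text{where } C=\frac{4^n\omega_{n-1}}{\omega_n}.
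\]
Hence $\Ha^1(f^{-1}(K_{z_r}))\leq2C\ell$ for some $z_r\in\overline B(0,r)$. By Lemma \ref{lem:curve} there are $x_r,y_r\in X$ with
\[
f(x_r)=\Phi(0,z_r),\qquad f(y_r)=\Phi(\ell,z_r),\qquad d(x_r,y_r)\leq2C\ell.
\]
As $X$ is compact, $x_r$ and $y_r$ converge along some sequence $r\to0$. The limits are preimages of $p$ and $q$, so they are $g(p)$ and $g(q)$. We obtain $d(g(p),g(q))\leq2C\,d(p,q)$, which proves the claim.

Since $G$ is dense and $X$ is complete, $g$ extends to a Lipschitz map $g\colon M\to X$. By continuity, $f\circ g$ is the identity of $M$. So $g$ is injective, and it is then surjective by invariance of domain. Thus $g=f^{-1}$.
\end{proof}

To improve the Lipschitz constant, we look at the points where $f$ loses volume. For an integer $k\geq1$, let $A_k$ be the set of all $p\in M$ such that
\begin{equation}\label{eq:loss}
\Ha^n(f(E))\leq\Big(1-\frac1k\Big)\,\omega_n\Big(\frac{\diam E}{2}\Big)^n
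\end{equation}
for every $E\subset X$ with $p\in f(E)$ and $\diam E\leq1/k$.

\begin{lemma}\label{lem:slope}
Let $u\colon M\to\R$ be a function such that $u\circ f$ is $1$-Lipschitz. If $u$ is differentiable at $p$ and $|\nabla u(p)|>1$, then $p\in A_k$ for some $k$.
\end{lemma}

\begin{proof}
Identify $T_pM$ isometrically with $\R^n$ and put $\xi=\nabla u(p)$. Since $|\xi|>1$, the compact set
\[
D=\{v\in\R^n\colon |v|\leq1,\ |\langle\xi,v\rangle|\leq1\}
\]
is the unit ball with two caps removed. We can thus fix $\lambda>1$ with $\lambda^{2n}\leb^n(D)<\omega_n$. For all sufficiently small $s\geq0$, the map $\exp_p\colon\overline B(0,s)\to\overline B(p,s)$ is a $\lambda$-bi-Lipschitz bijection and
\[
|u(\exp_p(v))-u(p)-\langle\xi,v\rangle|\leq\tfrac12(\lambda-1)s\qquad\text{for }|v|\leq s.
\]
Let $E\subset X$ have such a diameter $s$, and suppose $p\in f(E)$. Both $f(E)$ and $u(f(E))$ have diameter at most $s$. Hence $f(E)=\exp_p(F)$ for some $F\subset\overline B(0,s)$, and all $v,w\in F$ satisfy
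\[
|v-w|\leq\lambda s\qquad\text{and}\qquad|\langle\xi,v-w\rangle|\leq s+(\lambda-1)s=\lambda s.
\]
In other words, $F-F\subset\lambda sD$. By \eqref{eq:BM},
\[
\Ha^n(f(E))\leq\lambda^n\leb^n(F)\leq\lambda^{2n}\leb^n(D)\Big(\frac s2\Big)^n.
\]
By the choice of $\lambda$, this shows that $p\in A_k$ for all large $k$.
\end{proof}

It remains to observe that the sets $A_k$ are null.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ and cover $f^{-1}(A_k)$ by countably many sets $E_i$ of diameter at most $1/k$. We may discard those that miss $f^{-1}(A_k)$. The remaining ones satisfy \eqref{eq:loss} and their images cover $A_k$, so
\[
\Ha^n(A_k)\leq\sum_i\Ha^n(f(E_i))\leq\Big(1-\frac1k\Big)\sum_i\omega_n\Big(\frac{\diam E_i}{2}\Big)^n.
\]
Taking the infimum over all such covers and using Lemma \ref{lem:volume}, we find
\[
\Ha^n(A_k)\leq\Big(1-\frac1k\Big)\Ha^n(f^{-1}(A_k))\leq\Big(1-\frac1k\Big)\Ha^n(A_k).
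\]
Since $\Ha^n(M)<\infty$, it follows that $\Ha^n(A_k)=0$. No measurability of $A_k$ is needed here.

Now let $x,y\in X$. By Lemma \ref{lem:inverse}, the function $u(p)=d(x,f^{-1}(p))$ is Lipschitz on $M$. Since $u\circ f=d(x,\cdot)$ is $1$-Lipschitz and every $A_k$ is null, Lemma \ref{lem:slope} shows that $|\nabla u|\leq1$ almost everywhere. Hence $u$ is $1$-Lipschitz, as recalled in Section \ref{sec:measure}, and
\[
d(x,y)=u(f(y))-u(f(x))\leq d(f(x),f(y))\leq d(x,y).
\]
The bijection $f$ therefore preserves distances, so it is an isometric homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} G.~Basso, P.~Creutz and E.~Soultanis, \emph{Filling minimality and Lipschitz-volume rigidity of convex bodies among integral current spaces}, J. Reine Angew. Math. \textbf{805} (2023), 213--239.

\bibitem{BMW} G.~Basso, D.~Marti and S.~Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

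\bibitem{Bate} D.~Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65.

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{BI} D.~Burago and S.~Ivanov, \emph{Boundary rigidity and filling volume minimality of metrics close to a flat one}, Ann. of Math. (2) \textbf{171} (2010), 1183--1211.

\bibitem{Busemann} H.~Busemann, \emph{Intrinsic area}, Ann. of Math. (2) \textbf{48} (1947), 234--267.

\bibitem{DP} G.~Del Nin and R.~Perales, \emph{Rigidity of mass-preserving $1$-Lipschitz maps from integral current spaces into $\R^n$}, J. Math. Anal. Appl. \textbf{526} (2023).

\bibitem{Dold} A.~Dold, \emph{Lectures on algebraic topology}, 2nd ed., Springer, 1980.

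\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{Li} N.~Li, \emph{Lipschitz-volume rigidity in Alexandrov geometry}, arXiv:1110.5498.

\bibitem{LPQ} Z.~Li, E.~Pasqualetto and X.~Qian, \emph{Lipschitz volume rigidity for non-collapsed RCD spaces with boundary}, arXiv:2610.39493.

\bibitem{Marti} D.~Marti, \emph{The Lipschitz-volume rigidity problem for metric manifolds}, arXiv:2501.05974.

\bibitem{MN} D.~Meier and D.~Ntalampekos, \emph{Lipschitz-volume rigidity and Sobolev coarea inequality for metric surfaces}, arXiv:2305.07621.

\bibitem{Zust} R.~Z\"ust, \emph{Lipschitz-volume rigidity of Lipschitz manifolds among integral currents}, arXiv:2302.07587.

\end{thebibliography}

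\end{document}
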